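\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\GG}{\mathbb G}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\vv}[1]{{\boldsymbol #1}}
\newcommand{\vn}{{\boldsymbol n}}
\newcommand{\vs}{{\boldsymbol s}}
\newcommand{\vt}{{\boldsymbol t}}

\title{Operator-scaling limits of aggregated random fields\\ via the time domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen and Wang showed that aggregating products of two correlated random walks,
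with tail-dependent persistence parameters, yields a large family of
operator-scaling Gaussian random fields. We give a short proof of their
functional central limit theorem under the original assumptions. Because the
fields are bounded and positively correlated, the theorem reduces to convergence
of covariances, and this follows from one application of dominated convergence.
The same argument treats independent persistence and non-critical speed, where
it corrects a constant. It also gives the functional limit theorem in the
boundary case, which had been left open, with a normalization that differs from
the predicted one.
\end{abstract}

\section{Introduction and main results}

Aggregation is a classical source of long-range dependence. Robinson \cite{Rob}
and Granger \cite{Gra} observed that a sum of many autoregressive processes has
long memory if their random coefficients are close to one often enough. In
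network traffic a similar role is played by superpositions of ON/OFF sources
\cite{MRRS}. Enriquez \cite{Enr} found a particularly simple model of this kind,
in which correlated random walks with random persistence add up to a fractional
Brownian motion.

For random fields, the two coordinate directions may scale differently, and the
natural limits are the operator-scaling fields of Bierm\'e, Meerschaert and
Scheffler \cite{BMS}. The limit may also depend on the relative speed at which
the sides of the summation rectangle grow. This scaling transition was
discovered by Puplinskait\.e and Surgailis \cite{PuS15,PuS16}; see also
\cite{BDW,PiS17}. Shen and Wang \cite{SW} exhibited both features in a planar
version of the Enriquez model. Their main result, Theorem~\ref{thm:2} below,
identifies the limit at the critical speed. Their proof, the only one we know
of, passes through the spectral density of the discrete field and through
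Fourier estimates of fourth moments.

In this paper we prove the theorem directly from the covariances, and we obtain
the other limit theorems for the model in the same way. We recall the models
first and state the results in Section~\ref{sec:main}.

\subsection{The model in dimension one}

For $u\in(0,1]$, let $\{\varepsilon_j\}_{j\in\N}$ be the Markov chain on
$\{\pm1\}$ that starts from a fair sign and changes sign with probability $u/2$
at each step. These are the steps of a correlated random walk with persistence
$q=1-u/2$. The chain is stationary and centered. Since
$\E(\varepsilon_{j+1}\mid\varepsilon_1,\dots,\varepsilon_j)=(1-u)\varepsilon_j$,
we have, with $0^0=1$,
\begin{equation}\label{eq:corr}
\E\,\varepsilon_i\varepsilon_j=(1-u)^{|i-j|}.
\end{equation}
In the Enriquez model with index $H\in(1/2,1)$, the parameter $u$ is random,
with law
\[
\nu_H(du)=(2-2H)u^{1-2H}\,du,\qquad 0<u<1.
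\]

\subsection{The aggregated random-field model}

Let $\vv U=(U_1,U_2)$ be a random vector in $(0,1]^2$. Given $\vv U$, run two
independent chains $\varepsilon^{(1)},\varepsilon^{(2)}$ with parameters
$U_1,U_2$. Then $X_{\vv j}=\varepsilon^{(1)}_{j_1}\varepsilon^{(2)}_{j_2}$,
$\vv j\in\N^2$, is a centered stationary field with values $\pm1$. For
$\vn\in\N^2$ and $\vt\in[0,1]^2$, write $|\vn|=n_1n_2$ and
\[
S_\vn(\vt)=\sum_{j_1=1}^{\lfloor n_1t_1\rfloor}
\sum_{j_2=1}^{\lfloor n_2t_2\rfloor}X_{\vv j},
\qquad
\widehat S_\vn(\vt)=\sum_{i=1}^{m(\vn)}S^i_\vn(\vt),
\]
where the $S_\vn^i$ are independent copies of $S_\vn$, each with its own
$\vv U$. Two laws of $\vv U$ are studied in \cite{SW}.

\begin{enumerate}[(i)]
\item \emph{Independent persistence.} The law of $\vv U$ is
$\nu_{H_1}\otimes\nu_{H_2}$, with $H_1,H_2\in(1/2,1)$.

\item \emph{Dependent persistence.} Fix $\alpha_1,\alpha_2\in(0,2)$ and any
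probability measure $\Lambda$ on
$\Delta_1=\{\vv w\in(0,1)^2:w_1+w_2=1\}$. Take independent $\vv W$ and $R$,
where $\vv W$ has law $\Lambda$ and $R$ has density $r^{-2}$ on $(1,\infty)$.
Put
\[
\widetilde U_k=(RW_k)^{-1/\alpha_k},\qquad k=1,2.
\]
Let $\vv U=(\widetilde U_1,\widetilde U_2)$ if both coordinates are less than
one, and $\vv U=(1,1)$ otherwise.
\end{enumerate}

\subsection{Main results}\label{sec:main}

Limits are taken along an arbitrary sequence of $\vn$ with
$n_1,n_2\to\infty$, and $\Rightarrow$ denotes weak convergence in
$D([0,1]^2)$. Set
\[
C_H(s,t)=\tfrac12\left(s^{2H}+t^{2H}-|s-t|^{2H}\right),
\qquad
c_H=\frac{\Gamma(2-2H)}{H(2H-1)},
\]
the latter for $H\in(1/2,1)$. The fractional Brownian sheet $\B^{\vv H}$ is the
centered Gaussian field with covariance $C_{H_1}(s_1,t_1)C_{H_2}(s_2,t_2)$. Note
that $C_{1/2}(s,t)=s\wedge t$ and $C_1(s,t)=st$.

\begin{Thm}[Shen and Wang]\label{thm:1}
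In the model with independent persistence, suppose that
$n_1^{2-2H_1}n_2^{2-2H_2}/m(\vn)\to0$. Then
\[
\frac{\widehat S_\vn}{n_1^{H_1}n_2^{H_2}\sqrt{m(\vn)}}\Rightarrow\sigma\B^{\vv H},
\qquad \sigma^2=\prod_{k=1}^2(2-2H_k)c_{H_k}.
\]
\end{Thm}

The main theorem concerns dependent persistence at the \emph{critical speed}
$n_1^{\alpha_1}\sim n_2^{\alpha_2}$. Define
\[
\Psi_{\vv\alpha,\Lambda}(\vv\theta)=\int_0^\infty\!\!\int_{\Delta_1}\prod_{k=1}^2
\frac{2(rw_k)^{-1/\alpha_k}}{(rw_k)^{-2/\alpha_k}+\theta_k^2}\,
\Lambda(d\vv w)\,\frac{dr}{r^2}.
\]

\begin{Thm}[Shen and Wang]\label{thm:2}
In the model with dependent persistence, suppose that
$n_1^{\alpha_1}\sim n_2^{\alpha_2}$ and $n_1^{\alpha_1}/m(\vn)\to0$. Then
\[
\frac{n_1^{\alpha_1/2}}{|\vn|\sqrt{m(\vn)}}\,\widehat S_\vn
\Rightarrow\GG^{\vv\alpha,\Lambda},
\]
where $\GG^{\vv\alpha,\Lambda}$ is a continuous centered Gaussian field with
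covariance
\begin{equation}\label{eq:covG}
\frac1{(2\pi)^2}\int_{\R^2}\left(\prod_{k=1}^2
\frac{(e^{is_k\theta_k}-1)\overline{(e^{it_k\theta_k}-1)}}{\theta_k^2}\right)
\Psi_{\vv\alpha,\Lambda}(\vv\theta)\,d\vv\theta.
\end{equation}
\end{Thm}

At \emph{non-critical speed}, the ratio $n_1^{\alpha_1}/n_2^{\alpha_2}$ tends to
infinity or to zero. Exchanging the coordinates turns the second case into the
first.

\begin{Thm}\label{thm:3}
In the model with dependent persistence, suppose that
$n_1^{\alpha_1}/n_2^{\alpha_2}\to\infty$. Define $\vv H$, $a(\vn)$ and $\sigma$
as follows.
\begin{enumerate}[(i)]
\item If $\alpha_1>1$, let $a(\vn)=n_1^{H_1}n_2^{H_2}$ and
\[
H_1=\frac12,\quad H_2=1-\frac{\alpha_2}2\Bigl(1-\frac1{\alpha_1}\Bigr),\quad
\sigma^2=2\alpha_2c_{H_2}\,\E\bigl(W_1^{1/\alpha_1}W_2^{1-1/\alpha_1}\bigr).
\]
\item If $\alpha_1<1$, let $a(\vn)=n_1^{H_1}n_2^{H_2}$ and
\[
H_1=1-\frac{\alpha_1}2,\quad H_2=1,\quad \sigma^2=\alpha_1c_{H_1}\,\E W_1.
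\]
\item If $\alpha_1=1$, let $a(\vn)=n_2\sqrt{n_1\log(n_1/n_2^{\alpha_2})}$ and
\[
H_1=\frac12,\quad H_2=1,\quad \sigma^2=2\,\E W_1.
\]
\end{enumerate}
In each case, if $|\vn|^2/(a(\vn)^2m(\vn))\to0$, then
$\widehat S_\vn/(a(\vn)\sqrt{m(\vn)})\Rightarrow\sigma\B^{\vv H}$.
\end{Thm}

\subsection{Discussions}

The following remarks compare these results and their proofs with earlier work.
References to the text of \cite{SW} are to its arXiv version.

\begin{Rem}
Like \cite{SW}, we use the Lindeberg--Feller theorem and the tightness criterion
of Bickel and Wichura \cite{BW}. To apply them at the critical speed, \cite{SW}
establishes three estimates, and each can be shortened or avoided.

The first is the limit of the covariance, derived there from asymptotics and
bounds for the spectral density, with the range of $\vv U$ cut into four
regions. Here the only bound needed is the sum of a geometric series. The second
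is a fourth-moment bound for the Lindeberg condition, derived by repeated
summation by parts. It is unnecessary, because the assumption on $m(\vn)$ says
exactly that the deterministic bound on each normalized copy tends to zero. The
third is a variance bound on subrectangles, for tightness. We replace it by a
monotonicity that holds for every law of $\vv U$. A Fourier transform appears
only after convergence has been proved, to write the answer in the form
\eqref{eq:covG}.
\end{Rem}

\begin{Rem}
The ingredients have precedents. Enriquez \cite{Enr} works in the time domain in
dimension one, starting from \eqref{eq:corr}, although he too computes fourth
moments. Rescaling a random coefficient near the unit root, so that the limit is
a mixture of integrated exponential kernels, is standard for aggregated
autoregressions; see Pilipauskait\.e and Surgailis \cite{PiS14}. Deducing the
negligibility of each copy from its boundedness is familiar from ON/OFF sources
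under fast growth \cite{MRRS}. The monotonicity \eqref{eq:mono} is a well-known
property of positively correlated fields. Our contribution is to show that these
elementary facts suffice for the planar model at all the speeds above.
\end{Rem}

\begin{Rem}
Cases (i) and (ii) of Theorem~\ref{thm:3} are the non-critical theorem of
\cite{SW}, with the same hypotheses and normalizations. The constant
$\mathfrak c_H$ printed there equals $2\pi c_H$, by the reflection formula. The
extra factor comes from the spectral formula for $C_H$ quoted in
\cite[Section~4]{SW}, which at $H=1/2$ would give
$\int_\R|e^{i\theta}-1|^2\theta^{-2}d\theta=4\pi^2$ instead of $2\pi$.
\end{Rem}

\begin{Rem}
In case (iii), a functional limit theorem is conjectured in \cite{SW}, and
convergence of covariances is stated in the supplement under the condition
$\E|\log W_2|<\infty$. That condition is not needed. The constant there again
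has an extra factor $2\pi$, and the normalization has $\log n_1$ in place of
$\log(n_1/n_2^{\alpha_2})$. The two logarithms are equivalent only if
$\log n_2=o(\log n_1)$. The ratio can be seen in the example
$\alpha_1=\alpha_2=1$, $\vv W=(1/2,1/2)$. There the covariance of $X$ at lag
$\vv\ell\ne\vv0$ is $\frac12(1+|\ell_1|+|\ell_2|)^{-1}$, and its sum over
$|\ell_1|\le n_1$ at $\ell_2=n_2$ is asymptotic to $\log(n_1/n_2)$.
\end{Rem}

Sections~\ref{sec:1}, \ref{sec:2} and~\ref{sec:3} treat the three theorems in
order. The complete proof of Theorem~\ref{thm:2} consists of
Lemmas~\ref{lem:clt} and~\ref{lem:phi} together with Section~\ref{sec:2}. The
letter $C$ without a subscript denotes a finite constant that may change from
line to line.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

We begin with two lemmas that serve all three theorems. The first reduces weak
convergence to the covariance of a single copy.

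Call $B=(s_1,t_1]\times(s_2,t_2]\subset[0,1]^2$ an \emph{$\vn$-block} if all
$n_ks_k$ and $n_kt_k$ are integers. Write $|B|$ for its area and $Z(B)$ for the
rectangular increment of a field $Z$ over $B$. We use the criterion of Bickel
and Wichura \cite[Theorems~2 and~3, and the remark after Theorem~3]{BW} in the
following form.
\begin{quote}
Suppose that $Z_\vn(\vt)$ vanishes when $t_1t_2=0$ and depends on $\vt$ only
through $\lfloor n_1t_1\rfloor$ and $\lfloor n_2t_2\rfloor$. If
$\E Z_\vn(B)^4\le C|B|^2$ for all $\vn$ in the sequence and all $\vn$-blocks
$B$, and if the finite-dimensional distributions of $Z_\vn$ converge to those of
a continuous field $\GG$, then $Z_\vn\Rightarrow\GG$.
\end{quote}

\begin{Lem}\label{lem:clt}
Let $\vv U$ have any law on $(0,1]^2$. Suppose that $a(\vn)>0$ satisfies
\[
\delta_\vn:=\frac{|\vn|}{a(\vn)\sqrt{m(\vn)}}\to0
\qquad\text{and}\qquad
\frac{\cov(S_\vn(\vs),S_\vn(\vt))}{a(\vn)^2}\to K(\vs,\vt)<\infty
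\]
for all $\vs,\vt\in[0,1]^2$. Then
$Z_\vn:=\widehat S_\vn/(a(\vn)\sqrt{m(\vn)})\Rightarrow\GG$, where $\GG$ is a
continuous centered Gaussian field with covariance $K$.
\end{Lem}

\begin{proof}
Since $|X_{\vv j}|=1$, the field $Z_\vn$ is a sum of independent centered fields
bounded by $\delta_\vn\to0$. Its covariance tends to $K$. By the
Lindeberg--Feller theorem, its finite-dimensional distributions converge to
those of a centered Gaussian field $\GG$ with covariance $K$.

By \eqref{eq:corr}, the covariance function
$\rho(\vv\ell)=\E\prod_k(1-U_k)^{|\ell_k|}$ of $X$ is nonnegative. Let
$V(\vv b)$ be the variance of the sum of $X$ over a rectangle of
$b_1\times b_2$ sites. Then
\begin{equation}\label{eq:mono}
\frac{V(\vv b)}{|\vv b|}=\sum_{\vv\ell\in\Z^2}\rho(\vv\ell)
\prod_{k=1}^2\Bigl(1-\frac{|\ell_k|}{b_k}\Bigr)_+
\quad\text{is nondecreasing in $b_1$ and in $b_2$.}
\end{equation}
Hence, for an $\vn$-block $B$ with sides $b_1/n_1$ and $b_2/n_2$,
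\begin{equation}\label{eq:second}
v:=\E Z_\vn(B)^2=\frac{V(\vv b)}{a(\vn)^2}\le|B|\frac{V(\vn)}{a(\vn)^2}\le C|B|,
\end{equation}
because $V(\vn)/a(\vn)^2\to K(\vv1,\vv1)$. Moreover, $Z_\vn(B)$ is a sum of
independent centered variables $Y_i$ with $|Y_i|\le\delta_\vn|B|$, so
\[
\E Z_\vn(B)^4\le\sum_i\E Y_i^4+3v^2\le\delta_\vn^2|B|^2v+3v^2\le C|B|^2.
\]

Finally, $Z_\vn(\vt)-Z_\vn(\vs)$ is a signed sum of increments over two
$\vn$-blocks, of areas at most $|t_k-s_k|+1/n_k$, $k=1,2$. Passing to the limit
in \eqref{eq:second} gives $\E(\GG_\vt-\GG_\vs)^2\le C\|\vt-\vs\|$. As $\GG$ is
Gaussian, it has a continuous version by Kolmogorov's continuity theorem. The
criterion above now applies.
\end{proof}

The second lemma concerns one walk with a fixed parameter. For $s,t\in[0,1]$,
put
\[
\varphi_n^{s,t}(\lambda)=\frac1{n^2}\sum_{i=1}^{\lfloor ns\rfloor}
\sum_{j=1}^{\lfloor nt\rfloor}\Bigl(1-\frac\lambda n\Bigr)^{|i-j|}
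\quad(0<\lambda<n),\qquad
\varphi_n^{s,t}(\lambda)=0\quad(\lambda\ge n),
\]
and
\[
\varphi^{s,t}(\lambda)=\int_0^s\!\!\int_0^te^{-\lambda|x-y|}\,dy\,dx
\quad(\lambda\ge0).
\]
By \eqref{eq:corr} and conditional independence,
\begin{equation}\label{eq:cond}
\E\bigl(S_\vn(\vs)S_\vn(\vt)\mid\vv U\bigr)
=|\vn|^2\prod_{k=1}^2\varphi_{n_k}^{s_k,t_k}(n_kU_k)
\qquad\text{on }\{\vv U\in(0,1)^2\}.
\end{equation}

\begin{Lem}\label{lem:phi}
We have $0\le\varphi_n^{s,t}(\lambda)\le\min\{1,2/\lambda\}$. If
$0<\lambda_n\to\lambda\in[0,\infty)$, then
$\varphi_n^{s,t}(\lambda_n)\to\varphi^{s,t}(\lambda)$.
\end{Lem}

\begin{proof}
Each term of the double sum lies in $[0,1]$, and for each $i$ the sum over $j$
is at most $2\sum_{\ell\ge0}(1-\lambda/n)^\ell=2n/\lambda$. This gives the
bound. For large $n$, the number $\varphi_n^{s,t}(\lambda_n)$ is the integral of
$(1-\lambda_n/n)^{|\lceil nx\rceil-\lceil ny\rceil|}$ over
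$(0,\lfloor ns\rfloor/n]\times(0,\lfloor nt\rfloor/n]$. The limit follows by
bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For $H\in(1/2,1)$, Tonelli's theorem gives
\begin{equation}\label{eq:fbm}
\int_0^\infty\varphi^{s,t}(\lambda)\lambda^{1-2H}d\lambda
=\Gamma(2-2H)\int_0^s\!\!\int_0^t|x-y|^{2H-2}\,dy\,dx=c_HC_H(s,t).
\end{equation}
Take expectations in \eqref{eq:cond} and substitute $\lambda=n_ku$ in the $k$th
factor:
\[
\frac{\cov(S_\vn(\vs),S_\vn(\vt))}{n_1^{2H_1}n_2^{2H_2}}
=\prod_{k=1}^2(2-2H_k)\int_0^\infty
\varphi_{n_k}^{s_k,t_k}(\lambda)\lambda^{1-2H_k}d\lambda.
\]
The function $\min\{1,2/\lambda\}\lambda^{1-2H_k}$ is integrable. By
Lemma~\ref{lem:phi} and \eqref{eq:fbm}, the right-hand side therefore tends to
$\sigma^2\prod_kC_{H_k}(s_k,t_k)$. Apply Lemma~\ref{lem:clt} with
$a(\vn)=n_1^{H_1}n_2^{H_2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

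From here on the persistence is dependent. Fix $\vs,\vt\in[0,1]^2$ and note that
\[
p:=\frac1{\alpha_1}+\frac1{\alpha_2}>1.
\]
For a scale $N>0$, to be chosen according to the speed, define
\[
\kappa_k=\frac{n_k}{N^{1/\alpha_k}},\qquad
F_\vn(z)=\prod_{k=1}^2\varphi_{n_k}^{s_k,t_k}
\bigl(\kappa_k(z/W_k)^{1/\alpha_k}\bigr),\quad z>0.
\]
Since $W_k<1$, Lemma~\ref{lem:phi} gives the deterministic bound
\begin{equation}\label{eq:dom}
0\le F_\vn(z)\le\prod_{k=1}^2\min\Bigl\{1,\frac2{\kappa_kz^{1/\alpha_k}}\Bigr\}.
\end{equation}

\begin{Lem}\label{lem:cov}
For all $\vn\in\N^2$ and $N>0$,
\begin{equation}\label{eq:cov}
\frac N{|\vn|^2}\cov(S_\vn(\vs),S_\vn(\vt))=\E\int_0^\infty F_\vn(z)\,dz+e_\vn,
\qquad 0\le e_\vn\le\frac N{|\vn|}.
\end{equation}
\end{Lem}

\begin{proof}
The variable $\zeta=N/R$ is uniform on $(0,N)$ and independent of $\vv W$, and
$n_k\widetilde U_k=\kappa_k(\zeta/W_k)^{1/\alpha_k}$. If both
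$\widetilde U_k$ are less than one, then
$\E(S_\vn(\vs)S_\vn(\vt)\mid\vv U)=|\vn|^2F_\vn(\zeta)$ by \eqref{eq:cond}.
Otherwise $F_\vn(\zeta)=0$ and $\vv U=(1,1)$. In that case the $X_{\vv j}$ are
conditionally uncorrelated, so the conditional expectation lies in $[0,|\vn|]$.
Take expectations, and note that
$N\E F_\vn(\zeta)=\E\int_0^\infty F_\vn(z)\,dz$ because $F_\vn$ vanishes on
$[N,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $N=n_1^{\alpha_1}$, so that $\kappa_1=1$ and $\kappa_2\to1$. Then
$N/|\vn|\sim N^{1-p}\to0$, and \eqref{eq:dom} bounds $F_\vn(z)$ by the integrable
function $C\min\{1,z^{-p}\}$. By Lemma~\ref{lem:phi} and dominated convergence,
\eqref{eq:cov} tends to
\begin{equation}\label{eq:K}
K(\vs,\vt)=\E\int_0^\infty\prod_{k=1}^2
\varphi^{s_k,t_k}\bigl((z/W_k)^{1/\alpha_k}\bigr)\,dz<\infty.
\end{equation}
With $a(\vn)=|\vn|/\sqrt N$ we have $\delta_\vn^2=n_1^{\alpha_1}/m(\vn)\to0$. So
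Lemma~\ref{lem:clt} gives the asserted weak convergence, with limiting
covariance $K$.

It remains to write $K$ in the form \eqref{eq:covG}. For $\lambda>0$, integrate
the identity
$e^{-\lambda|x-y|}=\frac1{2\pi}\int_\R e^{i(x-y)\theta}
\frac{2\lambda}{\lambda^2+\theta^2}\,d\theta$ over $[0,s]\times[0,t]$ to get
\[
\varphi^{s,t}(\lambda)=\frac1{2\pi}\int_\R
\frac{(e^{is\theta}-1)\overline{(e^{it\theta}-1)}}{\theta^2}\,
\frac{2\lambda}{\lambda^2+\theta^2}\,d\theta.
\]
Insert this in \eqref{eq:K}, move the $\vv\theta$-integral outside, and put
$r=1/z$. The result is \eqref{eq:covG}. To justify the interchange, note that
for $\vs=\vt$ the integrand is nonnegative and its integral $K(\vt,\vt)$ is
finite. Absolute integrability for general $\vs,\vt$ then follows from the
Cauchy--Schwarz inequality.
\end{proof}

\begin{Rem}
The proof works for all $\alpha_1,\alpha_2>0$ with $p>1$. Formula \eqref{eq:K}
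also displays the operator scaling found in \cite{SW}. Since
$\varphi^{cs,ct}(\lambda)=c^2\varphi^{s,t}(c\lambda)$, multiplying $s_k$ and
$t_k$ by $c^{1/\alpha_k}$, $k=1,2$, multiplies $K$ by $c^{2p-1}$.
\end{Rem}

\section{Proof of Theorem~\ref{thm:3}}\label{sec:3}

At non-critical speed we use \eqref{eq:cov} again, but now one of the $\kappa_k$
tends to zero or to infinity. The first possibility is covered by
Lemma~\ref{lem:phi}, with limit $\varphi^{s,t}(0)=st$. The second needs one more
limit.

\begin{Lem}\label{lem:large}
If $\lambda_n\to\infty$ and $\lambda_n/n\to0$, then
$\lambda_n\varphi_n^{s,t}(\lambda_n)\to2(s\wedge t)$.
\end{Lem}

\begin{proof}
By symmetry assume $s\le t$. Put $u=\lambda_n/n$, which is eventually less than
one, and $b=\lfloor nt\rfloor$. For $1\le i\le b$,
\[
u\sum_{j=1}^b(1-u)^{|i-j|}=2-u-(1-u)^i-(1-u)^{b-i+1}.
\]
Sum over $i\le\lfloor ns\rfloor$ and divide by $n$. Each of the two geometric
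sums is at most $1/u$, so
$\lambda_n\varphi_n^{s,t}(\lambda_n)=(2-u)\lfloor ns\rfloor/n+O(1/\lambda_n)\to2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The assumption on $m(\vn)$ is that $\delta_\vn\to0$. By Lemma~\ref{lem:clt}, it
is enough to show that $\cov(S_\vn(\vs),S_\vn(\vt))/a(\vn)^2$ tends to
$\sigma^2\prod_kC_{H_k}(s_k,t_k)$.

\medskip\noindent
\emph{Case (i).} Here $H_2\in(1/2,1)$, since $1<\alpha_1<2$ and $0<\alpha_2<2$.
Take $N=n_2^{\alpha_2}$. Then $\kappa_2=1$, $\kappa_1\to\infty$,
$\kappa_1/n_1\to0$ and $a(\vn)^2=|\vn|^2/(\kappa_1N)$. Multiply \eqref{eq:cov}
by $\kappa_1$. The error term satisfies $\kappa_1e_\vn\le n_2^{1-2H_2}\to0$. By
\eqref{eq:dom},
\[
\kappa_1F_\vn(z)\le2z^{-1/\alpha_1}\min\{1,2z^{-1/\alpha_2}\},
\]
which is integrable because $1/\alpha_1<1<p$. By Lemmas~\ref{lem:phi}
and~\ref{lem:large}, the limit is
\[
2(s_1\wedge t_1)\,\E\int_0^\infty(z/W_1)^{-1/\alpha_1}
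\varphi^{s_2,t_2}\bigl((z/W_2)^{1/\alpha_2}\bigr)\,dz.
\]
The substitution $z=W_2\lambda^{\alpha_2}$ and \eqref{eq:fbm} turn this into
$\sigma^2(s_1\wedge t_1)C_{H_2}(s_2,t_2)$.

\medskip\noindent
\emph{Case (ii).} Take $N=n_1^{\alpha_1}$. Then $\kappa_1=1$, $\kappa_2\to0$,
$a(\vn)^2=|\vn|^2/N$ and $e_\vn\le1/n_2$. By \eqref{eq:dom},
$F_\vn(z)\le\min\{1,2z^{-1/\alpha_1}\}$, which is integrable because
$\alpha_1<1$. By Lemma~\ref{lem:phi}, \eqref{eq:cov} tends to
\[
s_2t_2\,\E\int_0^\infty\varphi^{s_1,t_1}\bigl((z/W_1)^{1/\alpha_1}\bigr)\,dz.
\]
The substitution $z=W_1\lambda^{\alpha_1}$ and \eqref{eq:fbm} turn this into
$\sigma^2C_{H_1}(s_1,t_1)s_2t_2$.

\medskip\noindent
\emph{Case (iii).} Take $N=n_1$ and put $L=n_1/n_2^{\alpha_2}\to\infty$. Then
$\kappa_1=1$, $\kappa_2=L^{-1/\alpha_2}$, $a(\vn)^2=(|\vn|^2/N)\log L$ and
$e_\vn\le1/n_2$. By \eqref{eq:dom},
\[
F_\vn(z)\le\min\{1,2/z\}\min\{1,2(L/z)^{1/\alpha_2}\},
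\]
so the integral of $F_\vn$ outside $[1,L]$ is at most $1+4\alpha_2$. Divide
\eqref{eq:cov} by $\log L$ and substitute $z=L^y$ on $[1,L]$:
\[
\frac{\cov(S_\vn(\vs),S_\vn(\vt))}{a(\vn)^2}
=\E\int_0^1L^y\varphi_{n_1}^{s_1,t_1}\bigl(L^y/W_1\bigr)\,
\varphi_{n_2}^{s_2,t_2}\bigl((L^{y-1}/W_2)^{1/\alpha_2}\bigr)\,dy+o(1).
\]
The integrand lies in $[0,2]$. For $0<y<1$ we have $L^y\to\infty$,
$L^y/n_1\le n_2^{-\alpha_2}\to0$ and $L^{y-1}\to0$. By Lemmas~\ref{lem:large}
and~\ref{lem:phi}, the integrand therefore tends to
$2W_1(s_1\wedge t_1)s_2t_2$. Bounded convergence completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
Bickel, P.~J. and Wichura, M.~J. (1971).
Convergence criteria for multiparameter stochastic processes and some
applications. \emph{Ann. Math. Statist.} \textbf{42}, 1656--1670.

\bibitem{BDW}
Bierm\'e, H., Durieu, O. and Wang, Y. (2017).
Invariance principles for operator-scaling Gaussian random fields.
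\emph{Ann. Appl. Probab.} \textbf{27}, 1190--1234.

\bibitem{BMS}
Bierm\'e, H., Meerschaert, M.~M. and Scheffler, H.-P. (2007).
Operator scaling stable random fields.
\emph{Stochastic Process. Appl.} \textbf{117}, 312--332.

\bibitem{Enr}
Enriquez, N. (2004).
A simple construction of the fractional Brownian motion.
\emph{Stochastic Process. Appl.} \textbf{109}, 203--223.

\bibitem{Gra}
Granger, C.~W.~J. (1980).
Long memory relationships and the aggregation of dynamic models.
\emph{J. Econometrics} \textbf{14}, 227--238.

\bibitem{MRRS}
Mikosch, T., Resnick, S., Rootz\'en, H. and Stegeman, A. (2002).
Is network traffic approximated by stable L\'evy motion or fractional Brownian
motion? \emph{Ann. Appl. Probab.} \textbf{12}, 23--68.

\bibitem{PiS14}
Pilipauskait\.e, V. and Surgailis, D. (2014).
Joint temporal and contemporaneous aggregation of random-coefficient AR(1)
processes. \emph{Stochastic Process. Appl.} \textbf{124}, 1011--1035.

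\bibitem{PiS17}
Pilipauskait\.e, V. and Surgailis, D. (2017).
Scaling transition for nonlinear random fields with long-range dependence.
\emph{Stochastic Process. Appl.} \textbf{127}, 2751--2779.

\bibitem{PuS15}
Puplinskait\.e, D. and Surgailis, D. (2015).
Scaling transition for long-range dependent Gaussian random fields.
\emph{Stochastic Process. Appl.} \textbf{125}, 2256--2271.

\bibitem{PuS16}
Puplinskait\.e, D. and Surgailis, D. (2016).
Aggregation of autoregressive random fields and anisotropic long-range
dependence. \emph{Bernoulli} \textbf{22}, 2401--2441.

\bibitem{Rob}
Robinson, P.~M. (1978).
Statistical inference for a random coefficient autoregressive model.
\emph{Scand. J. Statist.} \textbf{5}, 163--168.

\bibitem{SW}
Shen, Y. and Wang, Y. (2020).
Operator-scaling Gaussian random fields via aggregation.
\emph{Bernoulli} \textbf{26}, 500--530.
Version with supplement: arXiv:1712.07082.

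\end{thebibliography}
\end{document}
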